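\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\title[The diffusive limit of linear Boltzmann equations]
{A direct approach to the diffusive limit of linear Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the diffusive limit established by Basile,
Benedetto and Bertini for linear Boltzmann equations with data of finite
entropy. It requires neither well prepared initial conditions nor uniform
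bounds on the corrector.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A particle scattered by a medium in equilibrium soon forgets its velocity,
and on large scales its position diffuses. In kinetic theory this is the
convergence of the linear Boltzmann equation to the heat equation. The early
proofs rely on asymptotic expansions or on stochastic processes
\cite{LK,BLP,BSS}. For square integrable data the method of moments applies
in great generality, see e.g.\ \cite{DGP,BBGS}, and for specific models it has
been combined with entropy estimates \cite{LT,MT}.

Basile, Benedetto and Bertini \cite{BBB} proved the convergence of both the
density and the current for data which only have finite entropy. Their
velocity space is arbitrary, and their scattering rate need not be bounded
from above or away from zero. They write the kinetic and the heat equation as
entropy dissipation inequalities and, following the scheme of \cite{SaSe},
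pass from one to the other by a compactness argument and three lower
semicontinuity estimates. Our aim is to prove their theorem by simpler means.

The rescaled equation reads
\begin{equation}\label{BE}
  \partial_t f+\frac1\ve\, b(v)\cdot\nabla_x f=\frac1{\ve^2}\,\mc Lf,
  \qquad
  \mc Lg(v):=\int\!\pi(\de v')\,\sigma(v,v')\,[g(v')-g(v)],
\end{equation}
with $\pi$ a probability on the velocities and $\sigma$ a symmetric kernel.
Multiply it by a bounded vector valued function $\omega(v)$ and integrate in
$v$. For the current $j=\ve^{-1}\pi(bf)$ this gives
\begin{equation}\label{idea}
  j=\frac1\ve\,\pi\big((b+\mc L\omega)f\big)
  -\pi\big(\omega\, b\cdot\nabla_x f\big)-\ve\,\partial_t\pi(\omega f).
\end{equation}
The classical choice for $\omega$ is the corrector $\xi=(-\mc L)^{-1}b$, which
cancels the singular term. But $\xi$ is only known to lie in a weighted $L^2$
space, and cannot be integrated against a density of finite entropy. We show
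that, as $\ve\to0$, the singular term is controlled by the distance between
$\omega$ and $\xi$ in that very $L^2$ space. Any bounded approximation of $\xi$
therefore yields Fick's law, and the heat equation is then solved one Fourier
mode at a time. No subsequence is extracted, and two hypotheses of \cite{BBB}
turn out to be superfluous.

The identity \eqref{idea} is the usual starting point of the method of
moments. The control of the current by the dissipation of $\sqrt f$ is also
known, see \cite{MT,BBB}. From \cite{BBB} we take the comparison of $\sqrt f$
with its weighted mean, and the use of bounded approximate correctors;
approximating the corrector in a Hilbert norm is familiar from \cite{KV}. The
simplification comes from Lemma~\ref{l:key}\,(ii), in which exponential moments
are needed only qualitatively. No result of \cite{BBB} enters our proof. On
the other hand, we do not recover the lower bounds on the dissipation
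functionals that are obtained there along the way.

\section{The gradient flow formulation}

In this section we recall the notions of solution used in \cite{BBB} and
relate them to the usual ones. Fix $T>0$ and let
$\bb T^d=\bb R^d/\bb Z^d$. Probability measures carry the weak topology. For
$\mu\in\mc P(\bb T^d)$ we set $H(\mu)=\int\!\de x\,\rho\log\rho$ if
$\de\mu=\rho\de x$, and $H(\mu)=+\infty$ otherwise. We write
$\hat\mu(k)=\int\!\de\mu\, e^{ik\cdot x}$, with $k$ in the dual lattice.

\subsection*{Heat equation}
Let $S=C([0,T];\mc P(\bb T^d))\times\mc M([0,T]\times\bb T^d;\bb R^d)$, with the
uniform topology on the first factor and the weak* topology on the second.
For a symmetric matrix $D\ge0$ put
\begin{align*}
  E(\mu)&=2\sup_{\phi\in C^2(\bb T^d)}
  \Big\{-\mu\big(e^{-\phi}\,\nabla\cdot D\nabla e^{\phi}\big)\Big\},\\
  R(\mu,J)&=\sup_{w\in C([0,T]\times\bb T^d;\bb R^d)}
  \Big\{J(w)-\frac12\int_0^T\!\de t\,\mu_t(w\cdot Dw)\Big\}.
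\end{align*}
Like $H$, these functionals are nonnegative and lower semicontinuous.

\begin{definition}\label{d:heat}
Let $H(\nu)<+\infty$. A pair $(\mu,J)\in S$ solves the heat equation with
initial datum $\nu$ if $\mu_0=\nu$, $\partial_t\mu+\nabla\cdot J=0$ weakly on
$(0,T)\times\bb T^d$, and
\begin{equation}\label{edih}
  H(\mu_T)+\int_0^T\!\de t\,E(\mu_t)+R(\mu,J)\le H(\nu).
\end{equation}
\end{definition}

For $D$ positive definite, which is the setting of \cite{BBB}, it is known
that the solution is unique \cite{AGS,Gi}. We shall not use this fact. We only
need to recognize the ordinary heat flow as a solution.

\begin{proposition}\label{p:heat}
Let $H(\nu)<+\infty$, and let $(\mu,J)\in S$ satisfy
\begin{equation}\label{flow}
  \hat\mu_t(k)=e^{-t\,k\cdot Dk}\,\hat\nu(k),\qquad
  J(w)=\int_0^T\!\de t\,\mu_t(\nabla\cdot Dw)
\end{equation}
for all $t$, $k$, and $w\in C^1([0,T]\times\bb T^d;\bb R^d)$. Then $(\mu,J)$ is
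a solution in the sense of Definition~\ref{d:heat}.
\end{proposition}

\begin{proof}
Convolve $(\mu,J)$ in space with the standard heat kernel at time $\delta>0$.
The result is $(\rho,-D\nabla\rho)$, where $\rho$ is a smooth positive solution
of $\partial_t\rho=\nabla\cdot D\nabla\rho$. Hence
$\frac{\de}{\de t}H(\rho)=-I$, with
$I=\int\!\de x\,\rho^{-1}\nabla\rho\cdot D\nabla\rho$. Integrating by parts in
$E$ and completing the squares, $E(\rho)\le\frac12I$ and
$R(\rho,-D\nabla\rho)\le\frac12\int_0^T\!\de t\,I$. Since
$H(\rho(0))\le H(\nu)$ by Jensen's inequality, the convolved pair satisfies
\eqref{edih} as well as the continuity equation. Both persist as
$\delta\to0$, by lower semicontinuity and Fatou's lemma.
\end{proof}

\subsection*{Linear Boltzmann equations}
Let $\pi$ be a Borel probability on a Polish space $\mc V$. Denote by $\mc X$
the class of Borel functions $g$ on $\mc V$, scalar or vector valued, such that
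$\pi(e^{\gamma|g|})<+\infty$ for every $\gamma>0$. It is a linear space, and it
contains any function dominated by one of its elements.

\begin{assumption}\label{a:1}
The Borel kernel $\sigma\colon\mc V\times\mc V\to[0,+\infty)$ is symmetric. The
scattering rate $\lambda(v):=\int\!\pi(\de v')\,\sigma(v,v')$ and the drift
$b\colon\mc V\to\bb R^d$ belong to $\mc X$.
\end{assumption}

We abbreviate $\langle F\rangle=\int\!\de x\,\pi(F)$, and a prime means that a
function is evaluated at $v'$ instead of $v$. The entropy of a probability
density $f$ on $\bb T^d\times\mc V$ is $\mc H(f)=\langle f\log f\rangle\ge0$.
From $pq\le p\log p+e^q$ we get, for $g=g(v)\ge0$ and $\gamma>0$,
\begin{equation}\label{ent}
  \langle gf\rangle\le\gamma^{-1}\big[\mc H(f)+\pi(e^{\gamma g})\big].
\end{equation}
Given a path of densities $f$ and a flux $\eta=\eta(t,x,v,v')$, set
\begin{align*}
  \mc E(f)&=\int\!\de x\iint\!\pi(\de v)\pi(\de v')\,
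  \sigma\,\big(\sqrt f-\sqrt{f'}\big)^2,\\
  \mc R(f,\eta)&=\int_0^T\!\de t\int\!\de x\iint\!\pi(\de v)\pi(\de v')\,
  \Psi_\sigma(f,f';\eta),
\end{align*}
where
\begin{equation}\label{psi}
  \Psi_\sigma(f,f';\eta)=\sup_{z\in\bb R}
  \big\{z\eta-2\sigma\sqrt{ff'}\,(\cosh z-1)\big\}.
\end{equation}

\begin{definition}\label{d:lbe}
Let $f(t)$, $t\in[0,T]$, be a weakly continuous path of probability densities
with $\sup_t\mc H(f(t))<+\infty$, and let $\eta$ be integrable and
antisymmetric in $(v,v')$. The pair $(f,\eta)$ solves the linear Boltzmann
equation if
\begin{gather}
  \label{bal}
  \partial_tf+b\cdot\nabla_xf+\int\!\pi(\de v')\,\eta=0,\\
  \label{edi}
  \mc H(f(T))+\int_0^T\!\de t\,\mc E(f(t))+\mc R(f,\eta)\le\mc H(f(0)).
\end{gather}
Here \eqref{bal} is tested against the products $\phi(t,x)g(v)$ with
$\phi\in C^\infty_c((0,T)\times\bb T^d)$ and $g\in C_{\rm b}(\mc V)$.
\end{definition}

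This is the definition of \cite{BBB}, written in terms of densities as it is
in the statement of their diffusive limit.\footnote{In \cite{BBB}, $\mc E$ and
$\mc R$ are also expressed as suprema over continuous functions, which reduce
to the integrals above by Lusin's theorem and pointwise optimization. The test
functions are there compactly supported in $v$. This makes no difference when
$\mc V$ is locally compact. In general one has to allow bounded ones, since
$C_c(\mc V)$ may be trivial.}
The next statement, proved in Appendix~\ref{app}, contains all we need from it.

\begin{proposition}\label{p:lbe}
If $(f,\eta)$ is a solution then $\eta=\sigma(f-f')$ and, for all $t\in[0,T]$,
\begin{gather}
  \label{H}
  \mc H(f(t))+\int_0^t\!\de s\,\mc E(f(s))\le\mc H(f(0)),\\
  \label{weak}
  \langle f\varphi\rangle\Big|_0^t=\int_0^t\!\de s\,
  \big\langle f\,(\partial_s\varphi+b\cdot\nabla_x\varphi+\mc L\varphi)
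  \big\rangle ,
\end{gather}
where $\varphi$ is any finite sum of products $\phi(s,x)g(v)$ with
$\phi\in C^1([0,T]\times\bb T^d)$ and $g$ bounded and Borel.
\end{proposition}

\section{Diffusive limit}

The conditions under which the velocity homogenizes are those of
\cite[Assumption~3.1]{BBB}, with a different normalization of the constant. Let
$\|g\|_\lambda^2=\pi(\lambda|g|^2)$ be the norm of $L^2(\lambda\pi)$, and let
$\bar g=\pi(\lambda g)/\pi(\lambda)$.

\begin{assumption}\label{a:2}
$\phantom{i}$
\begin{itemize}
\item[(i)] $\pi(b)=0$, $\lambda>0$ $\pi$-a.e., and $|b|^2/\lambda\in\mc X$.
\item[(ii)] There is $C_0$ such that, for all $g\in L^2(\lambda\pi)$,
\begin{equation}\label{poi}
  \|g-\bar g\|_\lambda^2\le C_0\iint\!\pi(\de v)\pi(\de v')\,\sigma\,(g-g')^2 .
\end{equation}
\end{itemize}
\end{assumption}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{Lb}
  \pi\big(|\mc Lg|^2/\lambda\big)
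  \le\iint\!\pi(\de v)\pi(\de v')\,\sigma\,|g-g'|^2\le4\|g\|_\lambda^2 .
\end{equation}
By \eqref{poi} and \eqref{Lb}, the symmetric form $-\pi(h\,\mc Lg)$ is an
equivalent scalar product on $L^2(\lambda\pi)$ modulo constants. By (i), the
functional $h\mapsto\pi(bh)$ is continuous on this space. Riesz' theorem thus
provides $\xi\in L^2(\lambda\pi;\bb R^d)$, unique up to a constant, with
$-\mc L\xi=b$. The diffusion coefficient is the symmetric nonnegative matrix
\begin{equation}\label{D}
  D=\pi(b\otimes\xi)=\pi\big(b\otimes(-\mc L)^{-1}b\big).
\end{equation}

For $\ve\in(0,1]$, let $(f^\ve,\eta^\ve)$ solve the rescaled problem
\begin{gather*}
  \partial_tf^\ve+\frac1\ve\,b\cdot\nabla_xf^\ve
  +\frac1{\ve^2}\int\!\pi(\de v')\,\eta^\ve=0,\\
  \mc H(f^\ve(T))+\frac1{\ve^2}\int_0^T\!\de t\,\mc E(f^\ve(t))
  +\frac1{\ve^2}\,\mc R(f^\ve,\eta^\ve)\le\mc H(f^\ve_0).
\end{gather*}
That is, $(f^\ve,\ve^{-2}\eta^\ve)$ satisfies Definition~\ref{d:lbe} with drift
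$\ve^{-1}b$, kernel $\ve^{-2}\sigma$, and $f^\ve(0)=f^\ve_0$. Its density and
current, which we identify with measures, are
\[
  \rho^\ve=\pi(f^\ve),\qquad j^\ve=\ve^{-1}\pi(bf^\ve).
\]

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:1} and \ref{a:2} hold. Suppose that
$\rho^\ve(0)\to\nu$ in $\mc P(\bb T^d)$ and
$\varlimsup_{\ve\to0}\mc H(f^\ve_0)<+\infty$. Then $(\rho^\ve,j^\ve)$ converges
in $S$, as $\ve\to0$, to the pair $(\mu,J)$ given by \eqref{flow} and
\eqref{D}. This pair solves the heat equation with initial datum $\nu$ in the
sense of Definition~\ref{d:heat}.
\end{theorem}

Theorem~3.3 of \cite{BBB} has this conclusion under two more hypotheses. One is
that $\mc H(f_0^\ve)\to H(\nu)$. The other, Assumption~3.2 there, is that
either $\xi$ is bounded or $(\lambda^{-1}\mc L)^{-1}$ is bounded in the uniform
norm on the functions with $\bar g=0$.

The proof consists of an estimate on velocity averages, followed by the
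derivation of Fick's law. We may assume that $\mc H(f^\ve_0)\le H_0$ for all
$\ve$. Below, $\|\cdot\|_p$ is the norm of $L^p(\de t\de x\,\pi(\de v))$, and
$C$ stands for constants depending only on $H_0$, $T$, $d$, $\pi$, $\sigma$,
$b$.

\begin{lemma}\label{l:key}
$\phantom{i}$
\begin{itemize}
\item[(i)] If $g\in\mc X$ then $\|g\,(f^\ve-\rho^\ve)\|_1\to0$ as $\ve\to0$.
\item[(ii)] If $|a|^2/\lambda\in\mc X$ and $\pi(a)=0$ then
\[
  \varlimsup_{\ve\to0}\ \frac1\ve\,\big\|\pi(af^\ve)\big\|_1
  \le C\,\pi\big(|a|^2/\lambda\big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=f^\ve$, $u=\sqrt f$, and $m=\bar u^2$. The function $m$ does not
depend on $v$, and $m\le\rho^\ve\,\pi(\lambda^2)/\pi(\lambda)^2$ by
Cauchy--Schwarz, so that $\|m\|_1\le C$. By \eqref{H},
$\mc H(f(t))\le H_0$ and $\int_0^T\!\de t\,\mc E(f(t))\le H_0\ve^2$. The first
bound and \eqref{ent} give
\begin{equation}\label{k1}
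  \|g\,(f+m)\|_1\le\frac C\gamma\,\pi(e^{\gamma g}),\qquad g\ge0,\ \gamma>0.
\end{equation}
The second bound and \eqref{poi} give
$\|\sqrt\lambda\,(u-\bar u)\|_2\le C\ve$. As $f-m=(u-\bar u)(u+\bar u)$ and
$(u+\bar u)^2\le2(f+m)$, the Cauchy--Schwarz inequality yields, for any
$a=a(v)$,
\begin{equation}\label{k2}
  \|a\,(f-m)\|_1\le C\ve\,\Big\|\frac{|a|^2}{\lambda}\,(f+m)\Big\|_1^{1/2}.
\end{equation}

For $g\in\mc X$ we have $|g|\le n\lambda+g_n$, where $g_n=(|g|-n\lambda)_+$.
Using \eqref{k2} with $a=\lambda$, and \eqref{k1} for $\lambda$ and for $g_n$,
\[
  \|g\,(f-m)\|_1\le Cn\ve+\frac C\gamma\,\pi(e^{\gamma g_n}).
\]
Since $\lambda>0$ a.e., $\pi(e^{\gamma g_n})\to1$ as $n\to\infty$ by dominated
convergence. Letting $\ve\to0$, then $n\to\infty$, then $\gamma\to\infty$, we
find
\begin{equation}\label{k3}
  \lim_{\ve\to0}\|g\,(f-m)\|_1=0 .
\end{equation}
The case $g=1$ shows that $\|\rho^\ve-m\|_1\to0$, and (i) follows.

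To prove (ii), let $g=|a|^2/\lambda$. Since $\pi(af)=\pi(a(f-m))$, by \eqref{k2}
\[
  \frac1{\ve^2}\,\|\pi(af)\|_1^2\le C\,\|g\,(f+m)\|_1
  \le C\,\big[\,2\pi(g)\,\|m\|_1+\|g\,(f-m)\|_1\big],
\]
and the last term vanishes in the limit by \eqref{k3}.
\end{proof}

\begin{lemma}\label{l:fick}
For each $w\in C^1([0,T]\times\bb T^d;\bb R^d)$,
\[
  \lim_{\ve\to0}\ \sup_{t\in[0,T]}\Big|\int_0^t\!\de s\int\!\de x\,
  \big[\,j^\ve\cdot w-\rho^\ve\,\nabla\cdot Dw\,\big]\Big|=0 .
\]
\end{lemma}

\begin{proof}
Take a bounded Borel function $\omega\colon\mc V\to\bb R^d$, and set
$a=b+\mc L\omega=\mc L(\omega-\xi)$. The rescaled form of \eqref{weak}, with
$\varphi=\ve\,\omega\cdot w$, reads
\begin{equation}\label{mom}
  \int_0^t\!\de s\int\!\de x\,j^\ve\cdot w
  =\frac1\ve\int_0^t\!\de s\,\langle f^\ve a\cdot w\rangle
  +\sum_{i,l}\int_0^t\!\de s\,\langle f^\ve b_i\omega_l\,\partial_iw_l\rangle
  +O(\ve).
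\end{equation}
The remainder is
$\ve\int_0^t\!\de s\,\langle f^\ve\omega\cdot\partial_sw\rangle
-\ve\langle f^\ve\omega\cdot w\rangle\big|_0^t$, which is of order $\ve$
uniformly in $t$ because $\omega$ is bounded and $\langle f^\ve\rangle=1$.

We have $\pi(a)=0$ by the symmetry of $\sigma$. Moreover
$|\mc L\omega|\le2\lambda\sup|\omega|$, so that
\[
  |a|^2/\lambda\le2|b|^2/\lambda+8\lambda\sup|\omega|^2\in\mc X .
\]
Hence Lemma~\ref{l:key}\,(ii) applies to the first term on the right of
\eqref{mom}, and by \eqref{Lb} we have
$\pi(|a|^2/\lambda)^{1/2}\le2\|\omega-\xi\|_\lambda$. In the second term
$b_i\omega_l\in\mc X$, so Lemma~\ref{l:key}\,(i) allows us to replace $f^\ve$
with $\rho^\ve$. The resulting coefficients satisfy
\[
  |\pi(b_i\omega_l)-D_{il}|\le\pi(|b|^2/\lambda)^{1/2}\,\|\omega-\xi\|_\lambda .
\]
The upper limit of the supremum in the statement is therefore at most
$C\|w\|_{C^1}\|\omega-\xi\|_\lambda$. Bounded functions are dense in
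$L^2(\lambda\pi)$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mu_t$ be the law on $\bb T^d$ of $X+\sqrt{2D}\,B_t$, where $X$ has law
$\nu$ and $B$ is an independent Brownian motion. Its Fourier coefficients are
those in \eqref{flow}. Fix $k$ and let $\psi(s,x)=e^{s\,k\cdot Dk+ik\cdot x}$,
so that $\partial_s\psi=-\nabla\cdot D\nabla\psi$. Choosing $\varphi=\psi$ in
the rescaled form of \eqref{weak},
\[
  e^{t\,k\cdot Dk}\,\hat\rho^\ve_t(k)-\hat\rho^\ve_0(k)
  =\int_0^t\!\de s\int\!\de x\,
  \big[\,j^\ve\cdot\nabla\psi-\rho^\ve\,\nabla\cdot D\nabla\psi\,\big].
\]
By Lemma~\ref{l:fick}, applied to the real and imaginary parts of
$\nabla\psi$, the right hand side vanishes uniformly in $t$. Thus
$\hat\rho^\ve_t(k)\to\hat\mu_t(k)$ uniformly in $t$ for each $k$, which means
that $\rho^\ve\to\mu$ in $C([0,T];\mc P(\bb T^d))$.

Using Lemma~\ref{l:fick} again, for $w$ of class $C^1$,
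\[
  \int_0^T\!\de t\int\!\de x\,j^\ve\cdot w\longrightarrow
  \int_0^T\!\de t\,\mu_t(\nabla\cdot Dw)=:J(w).
\]
Lemma~\ref{l:key}\,(ii) with $a=b$ gives
$\varlimsup_{\ve\to0}\|j^\ve\|_1<+\infty$. Hence $J$ is a finite measure, and
the convergence extends to all continuous $w$. Finally $H(\nu)\le H_0$ by
Jensen's inequality and lower semicontinuity, so Proposition~\ref{p:heat}
applies.
\end{proof}

\section{Examples}

\subsection{Lorentz, Rayleigh and phonon models}
Assumptions~\ref{a:1} and \ref{a:2} are checked in \cite[Section~4]{BBB} for the
Lorentz gas, the Rayleigh gas, and the pinned phonon Boltzmann equation. By
Theorem~\ref{t:main} nothing else has to be verified. In particular, the
pointwise bound on $\xi$ for the Rayleigh gas, which occupies
\cite[Appendix~B]{BBB}, is not needed for the diffusive limit.

\subsection{An unbounded corrector}
Let $d=1$, $\mc V=\{0,1,2,\dots\}$ and $\pi(n)=2^{-n-1}$. Let
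$\sigma(n,n+1)=\sigma(n+1,n)=2^{n+2}$, and $\sigma=0$ on all other pairs. The
velocity then jumps up at rate $1$ and down at rate $2$, and
$1\le\lambda\le3$. With $\delta_l=g(l+1)-g(l)$, the Cauchy--Schwarz inequality
gives $(g(n)-g(0))^2\le3\cdot2^{n/2}\sum_{l<n}2^{-l/2}\delta_l^2$, and
\eqref{poi} follows by integrating with respect to $\pi$. Take $b(0)=-1$ and
$b(n)=1$ for $n\ge1$. Then $\xi(n)=n$ is unbounded although $b/\lambda$ is
bounded, so both alternatives in \cite[Assumption~3.2]{BBB} fail.
Theorem~\ref{t:main} applies, with $D=1$.

\appendix
\section{Entropy balance}\label{app}

We prove Proposition~\ref{p:lbe}. As in \cite[Appendix~A]{BBB}, and in
\cite{PRST} for jump processes, we truncate the logarithm. Working along
characteristics avoids any regularization, and a single pointwise bound
removes the truncation. We write $\int_{\Omega_t}$ for the integral over
$[0,t]\times\bb T^d\times\mc V^2$ with respect to
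$\de s\de x\,\pi(\de v)\pi(\de v')$.

\smallskip
\noindent\emph{Step 1. Characteristics.}
Let $q=\int\!\pi(\de v')\,\eta$. It is integrable, and so are $bf$ and
$\lambda f$ by \eqref{ent}. Testing \eqref{bal} with a countable dense family
of functions $\phi$, we see that for $\pi$-a.e.\ $v$ it holds in the sense of
distributions in $(t,x)$. With the notation
$F^\sharp(t,x,v)=F(t,x+tb(v),v)$, it says that
$\partial_tf^\sharp=-q^\sharp$. The shifts by $tb(v)$ form a strongly
continuous group of isometries of $L^1(\de x\,\pi(\de v))$. Hence $f$ agrees
with an $L^1$-continuous path for a.e.\ $t$, and then for every $t$ by weak
continuity. Therefore
\begin{equation}\label{duh}
  f^\sharp(t)=f(0)-\int_0^t\!\de s\,q^\sharp(s),\qquad t\in[0,T].
\end{equation}
Let $\beta\in C^1([0,+\infty))$ have bounded derivative $\ell$. The chain rule
for absolutely continuous functions of $t$, at fixed $(x,v)$, and the
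antisymmetry of $\eta$ give
\begin{equation}\label{chain}
  \langle\beta(f(0))\rangle-\langle\beta(f(t))\rangle
  =\int_0^t\!\de s\,\langle\ell(f)\,q\rangle
  =\frac12\int_{\Omega_t}\eta\,\big[\ell(f)-\ell(f')\big].
\end{equation}

\smallskip
\noindent\emph{Step 2. A pointwise bound.}
The function $G=\sigma(\sqrt f-\sqrt{f'})^2+\Psi_\sigma(f,f';\eta)$ is
nonnegative, and it is integrable by \eqref{edi}. Let
$\zeta=\frac12\log(f/f')$ where $\sigma ff'>0$, and $\zeta=0$ elsewhere. We
claim that, almost everywhere,
\begin{equation}\label{young}
  |\eta\zeta|\le G,\qquad\text{and}\qquad
  \eta\zeta=G\ \Longrightarrow\ \eta=\sigma(f-f').
\end{equation}
Where $\sigma ff'>0$ we have
$2\sqrt{ff'}(\cosh\zeta-1)=(\sqrt f-\sqrt{f'})^2$, so the inequality follows
by taking $z=\pm\zeta$ in \eqref{psi}. If $\eta\zeta=G$ then $z=\zeta$ is a
maximizer, whence $\eta=2\sigma\sqrt{ff'}\sinh\zeta=\sigma(f-f')$. Where
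$\sigma ff'=0$, the finiteness of $\Psi_\sigma$ forces $\eta=0$, and $G=0$
forces $\sigma(f-f')=0$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
Apply \eqref{chain} with $\ell_n(p)=(-n)\vee(\log p\wedge n)$ and
$\beta_n(p)=\int_1^p\ell_n$. As $n\to\infty$, $\beta_n(p)$ is nonnegative and
increases to $p\log p-p+1$. The function $\frac12\eta\,[\ell_n(f)-\ell_n(f')]$
converges a.e.\ to $\eta\zeta$, and its modulus is at most
$|\eta\zeta|\le G$ because truncation is a contraction. By monotone and
dominated convergence,
\[
  \mc H(f(0))-\mc H(f(t))=\int_{\Omega_t}\eta\zeta,\qquad t\in[0,T].
\]
Now \eqref{edi} reads $\int_{\Omega_T}G\le\int_{\Omega_T}\eta\zeta$. By
\eqref{young}, $\eta\zeta=G$ and $\eta=\sigma(f-f')$ a.e. The first equality
gives \eqref{H}. The second gives $q=-\mc Lf$, and \eqref{weak} follows from
\eqref{duh} by differentiating $f^\sharp\varphi^\sharp$ in time, integrating,
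and using the symmetry of $\sigma$. \qed

\end{document}
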